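# The groupoid model of a discrete Conduché fibration from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Yetter proved that the C\*-algebra of a row-finite Kumjian–Pask fibration over a left cancellative category is the full C\*-algebra of its path groupoid. We give a short self-contained proof, including the construction of the groupoid. The isomorphism follows from one norm inequality, proved by passing to a common denominator and applying Cauchy–Schwarz. The proof needs no left cancellation, local splitting or countability.

## 1. Introduction

### The theorem

Categories are small, objects are identified with identity arrows, and $\alpha\beta$ is defined when $s(\alpha)=r(\beta)$. Fix a functor $F:\mathcal E\to\mathcal B$ and call $F\lambda$ the *degree* of $\lambda$. For an object $v$ of $\mathcal E$ and an arrow $a$ with $r(a)=Fv$, put
$$v\mathcal E^a=\{\lambda: r(\lambda)=v,\ F\lambda=a\}.$$
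We assume the following throughout.

- **(UF)** If $F\lambda=ab$, there is a unique pair $(\alpha,\beta)$ with $\lambda=\alpha\beta$, $F\alpha=a$ and $F\beta=b$.
- **(RF)** Every set $v\mathcal E^a$ is finite.
- **(O1)** If $r(a)=r(b)$ in $\mathcal B$, then $ac=bd$ for some $c,d$.
- **(O2)** If $ma=mb$ in $\mathcal B$, then $at=bt$ for some $t$.

As in [BY], $C^*(F)$ is the universal C\*-algebra generated by partial isometries $S_\lambda$, $\lambda\in\mathcal E$, with these relations.

- **(CK1)** The $S_v$, for objects $v$, are mutually orthogonal projections, and $S_{\alpha\beta}=S_\alpha S_\beta$.
- **(CK2)** If $F\alpha=F\beta$, then $S_\alpha^*S_\beta=\delta_{\alpha,\beta}S_{s(\alpha)}$.
- **(CK3)** If $r(a)=Fv$, then $S_v=\sum_{\lambda\in v\mathcal E^a}S_\lambda S_\lambda^*$.

The path groupoid $G_F$ and its cylinder sets $Z(\mu,\nu)$ are defined in Section 3.

**Theorem.** *The groupoid $G_F$ is locally compact, Hausdorff and étale, and $S_\lambda\mapsto 1_{Z(\lambda,s(\lambda))}$ extends to an isomorphism $\Upsilon:C^*(F)\to C^*(G_F)$.*

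Brown and Yetter [BY, Theorem 5.3] prove this for row-finite Kumjian–Pask fibrations over a left cancellative base. Such fibrations satisfy (UF), (RF) and (O1) by definition, and left cancellation makes (O2) trivial. So the Theorem contains theirs. They also assume that $F$ is locally split, and their proof of local compactness assumes that the slice categories of $\mathcal B$ are countable.

In fact the Theorem covers every row-finite Kumjian–Pask fibration. The base of one is *strongly right Ore*: (O1) holds, and any two completions of a cospan to a commutative square have a common refinement. If $ma=mb$, applying this to the completions $(a,b)$ and $(s(m),s(m))$ of $(m,m)$ gives (O2).

### Earlier proofs

For $\mathcal B=\mathbb N^k$ the result is due to Kumjian and Pask [KP], who use gauge-invariant uniqueness. That argument also identifies $C^*(F)$ with the reduced groupoid algebra. It therefore cannot work in general, as the identity functor of a nonamenable group shows. Three other routes are available.

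1. **Gluing.** Following [KPRR], Brown and Yetter construct $\Upsilon^{-1}$ by hand. They define it on each cylinder, prove compatibility with subdivision, and glue. They then check independence of choices, continuity and multiplicativity.

2. **Boundaries and tight representations.** Spielberg [S2, Theorem 10.15], extending [S1], gives a presentation of the boundary groupoid algebra of a countable, finitely aligned, left cancellative category. There is a parallel approach through Exel's tight groupoid [E, BKQS, OP]. To recover the Theorem, one needs the general presentation theorem and must then match its relations, unit space and groupoid with those of [BY].

3. **Product systems and bicategorical limits.** The algebra $C^*(F)$ is a Cuntz–Pimsner algebra [AKM, Theorem 8.3], and over Ore monoids Albandik and Meyer [AM] construct groupoid models for such algebras. Recently Meyer, Rodatz and Yusof [MRY] identified the covariance ring of a proper diagram of ample groupoid correspondences over an Ore monoid with a Steinberg algebra. They obtain a C\*-version from the fact that the full groupoid C\*-algebra is the maximal C\*-completion of the Steinberg algebra (see [CZ]).

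### What is new

The contribution is the proof. We show directly that
$$\|w\|\le\|\Upsilon(w)\|_I$$
for every polynomial $w$ in the generators and their adjoints. This gives both injectivity on polynomials and continuity of the inverse. The inverse of an injective \*-homomorphism is automatically well defined and multiplicative, so nothing has to be glued. We use no uniqueness, disintegration, presentation or C\*-completion theorem, and no result of [BY].

The groupoid also takes less work. The identities for concatenating paths become evident inclusions of sets, and multiplication is inherited from a product groupoid. This removes the two long diagram computations of [BY]. A single lemma on common denominators supplies the topology, the normal form and the density argument. The weaker hypotheses are a by-product; for monoids, (O1) and (O2) already appear in [AM].

The ingredients have familiar sources. Paths are hereditary sets as in [S1], and groupoid elements are triples as in [KPRR, KP]. Lemma 2 is classical Ore localization [GZ], proved here by van der Waerden's permutation trick. Lemma 3 is an elementary form of the inductive-limit description in [AM]. The Cauchy–Schwarz estimate is the one that bounds integrated groupoid representations in [R, II.1]; we apply it directly to the generators.

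### Conventions on groupoid algebras

Let $G$ be a Hausdorff étale groupoid with a base of compact open bisections. In the convolution algebra $C_c(G)$, such bisections satisfy $1_U1_V=1_{UV}$ and $1_U^*=1_{U^{-1}}$. The formula
$$\|f\|_I=\sup_{x\in G^{(0)}}\max\Big\{\sum_{r(g)=x}|f(g)|,\ \sum_{s(g)=x}|f(g)|\Big\}$$
defines a \*-algebra norm, and $C^*(G)$ is the completion of $C_c(G)$ in the norm $\|f\|=\sup_\pi\|\pi(f)\|$; see [R, II.1].

Depending on the author, $\pi$ ranges over all representations, the $I$-contractive ones, or, as in [BY], those continuous for the inductive limit topology. Our proof works for each convention, using two elementary facts.

- **(N1)** *Every $I$-contractive representation is admitted.* Indeed, a compact set is covered by finitely many bisections, so inductive limit convergence implies $I$-norm convergence.
- **(N2)** *If $f$ is supported in a compact open bisection $U$, then $\|f\|\le\|f\|_\infty=\|f\|_I$.* Indeed, $f^*f$ has supremum norm $\|f\|_\infty^2$ and lies in the C\*-algebra $C(s(U))\subseteq C_c(G)$, on which every representation is contractive.

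## 2. Paths and fractions

Call $\alpha$ a *prefix* of $\alpha\beta$. A *path at $v$* is a prefix-closed set $x$ of arrows with range $v$ that contains exactly one arrow $x(a)$ of each degree $a$ with $r(a)=Fv$. In particular, *an inclusion between two paths is an equality*. By (UF),
$$x(ab)=x(a)\beta\quad\text{for a unique $\beta$ of degree $b$.}\tag{1}$$
By (1) and (O1), paths are *directed*: any two elements of $x$ are prefixes of a third.

Conversely, any family $x(a)\in v\mathcal E^a$ satisfying (1) is a path, because $x(c)=\alpha\beta$ forces $\alpha=x(F\alpha)$ by (1) and (UF). Such a family is the same as a section of the functor $\mathcal E/v\to\mathcal B/Fv$: equation (1) gives its values on arrows, and uniqueness gives functoriality. So our paths are the infinite paths of [BY].

Let $X$ be the set of all paths and put $Z(\lambda)=\{x:\lambda\in x\}$. By directedness these sets form a base for a topology. The space $Z(v)$ is the subspace of $\prod_a v\mathcal E^a$ defined by the closed conditions (1), so it is compact Hausdorff by (RF) and Tychonoff's theorem. The space $X$ is the topological disjoint union of the $Z(v)$.

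**Lemma 1.** *For $x\in Z(s(\mu))$, let $\mu x$ be the set of all prefixes of the arrows $\mu\gamma$, $\gamma\in x$. Then $x\mapsto\mu x$ is a homeomorphism $Z(s(\mu))\to Z(\mu)$, and $(\mu\nu)x=\mu(\nu x)$ whenever this is defined.*

*Proof.* The set $\mu x$ is prefix-closed and contains $\mu$. Given $a$ with $r(a)=r(F\mu)$, choose $c,d$ with $(F\mu)c=ad$ and put $\gamma=x(c)$. Then $\mu\gamma$ has a prefix of degree $a$.

Suppose that $\alpha,\alpha'\in\mu x$ have the same degree. Since $x$ is directed, we can write $\alpha\beta=\mu\gamma=\alpha'\beta'$ with $\gamma\in x$. By (O2), $(F\beta)t=(F\beta')t$ for some $t$. By (1), there is an arrow $\tau$ of degree $t$ with range $s(\gamma)$. Applying (UF) to $\alpha(\beta\tau)=\alpha'(\beta'\tau)$ gives $\alpha=\alpha'$. Thus $\mu x\in Z(\mu)$.

For $y\in Z(\mu)$, the set $\mu^{-1}y=\{\gamma:\mu\gamma\in y\}$ is prefix-closed, and is a path by (1). The inclusions
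$$x\subseteq\mu^{-1}(\mu x),\qquad \mu(\mu^{-1}y)\subseteq y,\qquad (\mu\nu)x\subseteq\mu(\nu x)$$
are immediate, so they are equalities. Hence $x\mapsto\mu x$ is a bijection carrying $Z(\gamma)$ onto $Z(\mu\gamma)$ whenever $r(\gamma)=s(\mu)$. By directedness, these sets form bases of $Z(s(\mu))$ and $Z(\mu)$ respectively. ∎

The maps $x\mapsto\mu x$ and $y\mapsto\mu^{-1}y$ are called $\operatorname{ind}_\mu$ and $\operatorname{res}_\mu$ in [BY].

A *span* is a pair of arrows with the same source.

**Lemma 2.** *There is a functor $a\mapsto\hat a$ from $\mathcal B$ to a groupoid $\Gamma$ such that, for spans $(a,b)$ and $(a',b')$,*
$$\hat a\,\hat b^{-1}=\widehat{a'}\,\widehat{b'}^{\,-1}\iff (ac,bc)=(a'c',b'c')\ \text{ for some }c,c'.$$

*Proof.* The right side defines an equivalence relation on spans; transitivity follows from (O1). Write $a/b$ for the class of $(a,b)$, and put $\Omega_B=\{a/b:r(a)=B\}$ for each object $B$. Each arrow $m$ defines, functorially, a map
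$$\hat m:\Omega_{s(m)}\to\Omega_{r(m)},\qquad a/b\mapsto (ma)/b.$$
This map is surjective: given $a/b\in\Omega_{r(m)}$, choose $c,d$ with $mc=ad$, and then $\hat m(c/(bd))=a/b$. It is injective: if $(mac,bc)=(ma'c',b'c')$, then (O2) gives $t$ with $(act,bct)=(a'c't,b'c't)$.

Let $\Gamma$ be the groupoid of all bijections between the sets $\Omega_B$. The bijection $\hat a\hat b^{-1}$ has domain $\Omega_B$, where $B=r(b)$, and sends $B/B=b/b$ to $a/b$. So it determines $a/b$, which proves "$\Rightarrow$". The converse follows by cancelling in $\Gamma$. ∎

## 3. The groupoid

For $\mu\in\mathcal E$ write $\hat\mu=\widehat{F\mu}$, and call $\hat\mu\hat\nu^{-1}$ the *fraction* of a span $(\mu,\nu)$. The set $X\times\Gamma\times X$ is a groupoid under $(x,p,y)(y,q,z)=(x,pq,z)$. Inside it define
$$\langle\mu,\nu,x\rangle=(\mu x,\ \hat\mu\hat\nu^{-1},\ \nu x),\qquad Z(\mu,\nu)=\{\langle\mu,\nu,x\rangle:x\in Z(s(\mu))\}.$$
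Let $G=G_F$ be the union of the *cylinders* $Z(\mu,\nu)$ over all spans in $\mathcal E$.

By Lemma 1, the *chart* $x\mapsto\langle\mu,\nu,x\rangle$ is injective, and
$$\langle\mu,\nu,\gamma x\rangle=\langle\mu\gamma,\nu\gamma,x\rangle.\tag{2}$$
A path has exactly one element of each degree. So for any $c$ with $r(c)=F(s(\mu))$ we can *subdivide along $c$*:
$$Z(\mu,\nu)=\bigsqcup_{\gamma\in s(\mu)\mathcal E^c}Z(\mu\gamma,\nu\gamma).\tag{3}$$

**Lemma 3 (common denominators).** *Finitely many spans $(\mu_i,\nu_i)$ can be subdivided so that any two of the resulting spans are equal or have disjoint cylinders.*

*Proof.* Subdivision preserves fractions, and spans with different fractions have disjoint cylinders. So we may assume that all the fractions agree. By Lemma 2 and induction, there are $c_i$ such that $((F\mu_i)c_i,(F\nu_i)c_i)=(a,b)$ is independent of $i$. Subdivide the $i$th span along $c_i$. Every resulting span has degrees $(a,b)$, so any point $(y,p,z)$ of its cylinder determines it: the span is $(y(a),z(b))$. ∎

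**Proposition 4.** *The cylinders form a base for a topology in which $G$ is a Hausdorff étale groupoid with unit space $X$. Each $Z(\mu,\nu)$ is a compact open bisection with range $Z(\mu)$ and source $Z(\nu)$.*

*Proof.* By Lemma 3, the intersection of $Z(\mu,\nu)$ with any cylinder is a union of sets $Z(\mu\gamma,\nu\gamma)$. So the cylinders form a base, and by (2) each chart is a homeomorphism. In particular, cylinders are compact. By Lemma 1, the inclusion $G\to X\times\Gamma\times X$, with $\Gamma$ discrete, is continuous in every chart. So $G$ is Hausdorff.

Consider $\langle\mu,\nu,x\rangle$ and $\langle\sigma,\tau,y\rangle$ with $\nu x=\sigma y$. By (O1) and (3), we may rewrite them so that $F\nu=F\sigma$. Then $\nu=\sigma$, since both lie in the same path, and so $x=y$. All products and inverses are therefore given by
$$\langle\mu,\nu,x\rangle\langle\nu,\tau,x\rangle=\langle\mu,\tau,x\rangle,\qquad \langle\mu,\nu,x\rangle^{-1}=\langle\nu,\mu,x\rangle.\tag{4}$$
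Thus $G$ is a subgroupoid. Its operations are continuous, since in charts they are $(x,x)\mapsto x$ and $x\mapsto x$. Identify the unit $\langle v,v,x\rangle$ with $x$. The range and source maps are then $x\mapsto\mu x$ and $x\mapsto\nu x$ in the chart of $Z(\mu,\nu)$, and Lemma 1 finishes the proof. ∎

**This is the groupoid of [BY].** Brown and Yetter use classes $[\mu,\nu,y]$, where $(\mu,\nu)$ is a span and $y\in Z(\nu)$. They put $[\mu,\nu,y]=[\mu',\nu',y']$ when

- (i) $y=y'$;
- (ii) $\operatorname{ind}_\mu\operatorname{res}_\nu$ and $\operatorname{ind}_{\mu'}\operatorname{res}_{\nu'}$ agree near $y$;
- (iii) $(F\mu)c=(F\mu')c'$ and $(F\nu)c=(F\nu')c'$ for some $c,c'$.

These conditions make $[\mu,\nu,\nu x]\mapsto\langle\mu,\nu,x\rangle$ a well-defined surjection onto $G$. Suppose two classes have the same image $g$. Then (i) holds, and (iii) holds by Lemma 2. By Lemma 3, $g$ lies in the cylinder of a span $(\mu\gamma,\nu\gamma)=(\mu'\gamma',\nu'\gamma')$. Both maps in (ii) send $\nu\gamma z$ to $\mu\gamma z$, so they agree on the neighbourhood $Z(\nu\gamma)$ of $y$. The surjection is therefore a bijection.

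It carries their basic open sets to our cylinders. Their product is $[\mu,\nu,x][\sigma,\tau,y]=[\mu\gamma,\tau\eta,y]$, where $\nu\gamma=\sigma\eta\in x$, and this agrees with ours by (2) and (4).

## 4. The isomorphism

### The map

Put $T_\lambda=1_{Z(\lambda,s(\lambda))}\in C_c(G)$. For composable $\alpha,\beta$ and a span $(\mu,\nu)$, equations (2) and (4) give
$$T_\alpha T_\beta=T_{\alpha\beta},\qquad T_\alpha^*T_\alpha=T_{s(\alpha)},\qquad T_\mu T_\nu^*=1_{Z(\mu,\nu)}.$$
Also $T_\alpha^*T_\beta=0$ whenever $Z(\alpha)\cap Z(\beta)=\emptyset$, as happens for distinct objects and for distinct arrows of the same degree. This proves (CK1) and (CK2), and (CK3) is (3) with $\mu=\nu=v$. Hence there is a \*-homomorphism $\Upsilon:C^*(F)\to C^*(G)$ with $\Upsilon(S_\lambda)=T_\lambda$.

In $C^*(F)$, relation (CK3) gives the counterpart of (3):
$$S_\mu S_\nu^*=\sum_{\gamma\in s(\mu)\mathcal E^c}S_{\mu\gamma}S_{\nu\gamma}^*.\tag{5}$$
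Let $A$ be the space of linear combinations of the $S_\mu S_\nu^*$, where $(\mu,\nu)$ is a span. A product $(S_\mu S_\nu^*)(S_\sigma S_\tau^*)$ vanishes unless $r(\nu)=r(\sigma)$. In that case (O1) and (5) reduce it to products with $F\nu=F\sigma$, which equal $\delta_{\nu,\sigma}S_\mu S_\tau^*$. So $A$ is a dense \*-subalgebra of $C^*(F)$.

### The inequality

**Proposition 5.** *For every $w\in A$ we have $\|w\|\le\|\Upsilon(w)\|_I$.*

*Proof.* Put $P_\lambda=S_\lambda S_\lambda^*$. If $r(\mu)\ne r(\nu)$, then $P_\mu P_\nu=0$. Otherwise, by (O1) and (5), both are sums of projections $P_\lambda$ of one common degree, and these commute by (CK2). So the $P_\lambda$ generate a commutative C\*-algebra $D$.

Every character $\chi$ of $D$ defines a path
$$x_\chi=\{\lambda:\chi(P_\lambda)=1\}.$$
Indeed, this set is nonempty, and it is prefix-closed because $P_{\alpha\beta}\le P_\alpha$. Its elements have a common range by (CK1), and it has exactly one element of each degree by (CK3).

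By Lemma 3 and (5), after collecting equal terms we can write
$$w=\sum_i k_iS_{\mu_i}S_{\nu_i}^*,\qquad k_i\in\mathbb C,$$
with the cylinders $Z(\mu_i,\nu_i)$ pairwise disjoint. Then $f=\Upsilon(w)$ satisfies $|f|=\sum_i|k_i|1_{Z(\mu_i,\nu_i)}$. Put
$$L=\sum_i|k_i|P_{\mu_i},\qquad R=\sum_i|k_i|P_{\nu_i}.$$
Since $Z(\mu_i,\nu_i)$ is a bisection with range $Z(\mu_i)$, every character $\chi$ satisfies
$$\chi(L)=\sum_{i:\ \mu_i\in x_\chi}|k_i|=\sum_{r(g)=x_\chi}|f(g)|\le\|f\|_I.$$
Hence $\|L\|\le\|f\|_I$. Using sources instead of ranges gives $\|R\|\le\|f\|_I$.

Represent $C^*(F)$ faithfully on a Hilbert space. For unit vectors $\xi,\zeta$, Cauchy–Schwarz gives
$$|(w\xi\mid\zeta)|\le\sum_i|k_i|\,\|S_{\nu_i}^*\xi\|\,\|S_{\mu_i}^*\zeta\|\le(R\xi\mid\xi)^{1/2}(L\zeta\mid\zeta)^{1/2}\le\|f\|_I.\qquad∎$$

### Proof of the Theorem

Proposition 4 gives the assertions about $G$.

The algebra $\Upsilon(A)$ consists of the linear combinations of indicator functions of cylinders. We claim that it is dense in $C_c(G)$ for both $\|\cdot\|_I$ and the C\*-norm. By Lemma 3, the support of $f\in C_c(G)$ is covered by finitely many disjoint cylinders, so we may assume that $f$ is supported in one cylinder $U$. Cover $U$ by finitely many cylinders contained in $U$ on each of which $f$ varies by less than $\varepsilon$, and make them disjoint by Lemma 3. This gives $h\in\Upsilon(A)$, supported in $U$, with $\|f-h\|_\infty\le\varepsilon$. The claim follows from (N2).

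By Proposition 5, $\Upsilon|_A$ is injective, and its inverse
$$\Theta:\Upsilon(A)\to A\subseteq C^*(F)$$
is an $I$-contractive \*-homomorphism. By density it extends to an $I$-contractive \*-homomorphism on $C_c(G)$, and then by (N1) to a \*-homomorphism $\Theta:C^*(G)\to C^*(F)$. The composites $\Theta\Upsilon$ and $\Upsilon\Theta$ are the identity on the dense subalgebras $A$ and $\Upsilon(A)$ respectively. Hence $\Upsilon$ is an isomorphism. ∎
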